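\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\textsc{Equilibrium under Endless Discovery}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In games with unawareness, equilibrium has been justified as a steady state reached after players have stopped discovering actions. We ask what is left of it if they never stop. Players draw ideas at random. Alone or in combination, ideas unlock actions anywhere in a game with a fixed finite horizon and arbitrary bounded payoffs. We show that if moves are observed and the game grows at most quasi-polynomially, then only polylogarithmically many of the first $m$ discoveries overthrow the prevailing equilibrium play. This holds for every fixed tolerance and every way of selecting equilibria. The exponent must grow linearly with the horizon. Under private information the conclusion fails completely: there is a zero-sum game with perfect recall, with three moves per player, in which every discovery reverses the likely winner. The first result rests on the switching lemma of circuit complexity, the second on a new constant-round protocol for parity.
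\bigskip

\noindent \textbf{JEL-Classifications: } C72, C73, D83.
\end{abstract}

\section{Introduction}

Can there be equilibrium among players who keep inventing new things to do? Firms find new products, litigants new arguments, and attackers new exploits. Each invention changes the game. Does play ever rest long enough for a convention to be learned and relied upon? Or is the game rewritten too quickly, as Shackle (1972) suspected?

Schipper (2021) gave the difficulty a precise form. A game with unawareness may destroy itself, since playing it reveals actions that some player had not conceived. He proposed to look for equilibrium in a \emph{self-confirming game}, one in which play leads to no further discovery. Such a game is eventually reached in his framework because awareness only grows and there are finitely many things to become aware of. This argument says nothing about the time before discovery ends, and it is unavailable if novelty is inexhaustible.

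We show that equilibrium does not have to wait for the end of discovery. In our model there is an arbitrary set of \emph{ideas}, and each action requires finitely many of them. At each date players choose a field of research and draw an idea from it. They follow a convention, which is a subgame-perfect equilibrium of the game as it stood when the convention was adopted. They keep it as long as its play can be supported as an approximate equilibrium of the enlarged game. When this becomes impossible, there is a \emph{revolution}, and they adopt any equilibrium of the current game.

Theorem~\ref{main} covers all multi-stage games with observed actions, including simultaneous moves and moves of nature. With $n$ players and $d$ stages, the expected number of revolutions during the first $m$ discoveries is
$$O\big((\log m)^{7nd}\big)$$
whenever the size of the game is polynomial in the number of ideas. Payoffs need only be bounded. No continuity or compactness is assumed, and the game with all conceivable actions need not have even an approximate equilibrium. Awareness may change at every date and play need not converge. Nevertheless, almost every date falls into a long period of stable play. Proposition~\ref{horizon} shows that an exponent linear in $d$ is unavoidable.

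Theorem~\ref{private} shows that the observability of moves is essential. We construct a zero-sum game with private information, a fixed number of stages, and quasi-polynomial growth, whose value is nearly one when the number of known ideas is odd and nearly zero when it is even. Every discovery then destroys every equilibrium outcome. Thus permanent upheaval is possible, but within our model it takes private information as well as novelty.

Three modeling choices deserve mention at the outset. First, ideas come from search, whose direction may respond to past play within a fixed list of fields. Second, ideas are pooled when a convention is adopted. Section~\ref{asym} explains how far awareness may differ across players in between. Third, like Schipper (2021), we do not model how players learn an equilibrium of a given game. Our results concern how much time they have to do so.

Section~\ref{examples} contains two examples and Section~\ref{model} the model. Section~\ref{results} states the results, and Section~\ref{discussion} discusses their scope and earlier work. All proofs are in the appendix.

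\section{Two Illustrating Examples\label{examples}}

In both examples the players are Ann and Bob, and ideas are independent uniform draws from $(0,1)$. A win pays $1$, a loss $0$, and a draw $\frac12$.
\medskip

\noindent \textbf{Example 1 } Each player names either zero or a known idea, and the larger number wins. If all ideas were known, there would be no equilibrium. With finitely many, both players name the largest. Awareness changes at every date, so the players' conception of the game never settles. If ideas arrived in increasing order, every discovery would overthrow the convention. Since they arrive at random, the $m$-th discovery does so with probability $1/m$. The expected number of revolutions by date $m$ is about $\ln m$.
\medskip

Example 1 is easy because the equilibrium depends on a single idea. In a dynamic game, the threats that support an equilibrium may depend on all of them.
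\medskip

\noindent \textbf{Example 2 } Ann either stays out, which is a draw, or names an open interval whose endpoints are known ideas, $0$, or $1$. Bob wins if he now exhibits an idea in the interval. If he does not, Ann gets the same opportunity. If neither exhibits an idea, Bob wins. Bob can always win after entry, so Ann stays out in every subgame-perfect equilibrium.

Every new idea falls into a gap between old ones. Bob's old strategy passes when Ann names that gap, and she could now exploit this. So every discovery destroys the equilibrium \emph{strategies}. Yet no discovery destroys the equilibrium \emph{play}, because Bob can amend a threat that is never carried out.
\medskip

We therefore ask whether play survives, and we allow behavior off the path to be repaired. In general this is delicate. One idea can alter many subgames at once. It can make a punishment incredible, and the replacement for that punishment may need new punishments of its own.

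\section{Games with Inexhaustible Novelty\label{model}}

Fix $n \geq 2$ players, a horizon $d \geq 1$, and a measurable space $\Omega$ of ideas.

\begin{defin}[Universe] A universe is a game tree with $d$ stages and payoffs $u(h) \in [0,1]^n$ at the terminal histories $h$. Each non-terminal history is of one of two kinds.
\begin{itemize}
\item[(i)] At a chance history, nature chooses among finitely many moves with given probabilities.
\item[(ii)] At a decision history, the players simultaneously choose actions from possibly infinite sets. Each action has a finite set of ideas as its prerequisites. Each player has at least one action without prerequisites.
\end{itemize}
An action is available under $X \subseteq \Omega$ if $X$ contains its prerequisites. Deleting all other actions yields the game $G(X)$, which is required to be finite whenever $X$ is finite.
\end{defin}

Except in Section~\ref{private_section}, all moves are observed at the end of each stage. We write $ha$ for the history $h$ followed by the move or action profile $a$, and $|G(X)|$ for the number of histories of $G(X)$. Alternating moves and early endings are represented with dummy actions. The games $G(X)$ form a join-semilattice of subtrees, like the awareness levels in Heifetz, Meier, and Schipper (2013), except that there need not be a largest one.

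A profile $\sigma$ of behavior strategies assigns a profile $\sigma(h)$ of mixed actions to each decision history. At a chance history, $\sigma(h)$ denotes nature's distribution. The profile is \emph{$\varepsilon$-perfect} if no player can gain more than $\varepsilon$ in any subgame by changing her strategy. Fix a tolerance $\varepsilon \in (0,1)$.

\begin{defin}[Survival] Let $X \subseteq Z$ be finite. A profile $\sigma$ of $G(X)$ survives in $G(Z)$ if $G(Z)$ has an $\varepsilon$-perfect profile $\sigma'$ with the following property: with probability at least $1-\varepsilon$ under $\sigma$, we have $\sigma'(h) = \sigma(h)$ at every history $h$ along the play. We call $\sigma'$ a repair of $\sigma$.
\end{defin}

The distributions over plays induced by $\sigma$ and its repair are within $\varepsilon$ in total variation. If $\sigma$ induces a single play, its repair induces exactly the same one.

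\section{Discovery and Revolutions\label{results}}

There are $J$ fields of research. Each field is an infinite exchangeable sequence of random ideas, and the $J$ sequences are independent. Independent draws from arbitrary distributions are the leading case. Repetitions are allowed, so the species-sampling models of novelty discussed by Zabell (1992) are covered as well. Put
$$\eta := 1/\lceil 7nd^2/\varepsilon \rceil .$$

\begin{defin}[Endless discovery process] At each date $t = 1, 2, \ldots$ the players choose a field and draw its next idea. Let $X_t$ be the set of ideas drawn by date $t$, with $X_0 = \emptyset$.

At date $0$ and at every revolution, the players adopt as their convention an $\eta$-perfect profile of the current game. If the convention was adopted at date $s$, the next revolution is the first date $t$ at which it fails to survive in $G(Z)$ for some $Z$ with $X_s \subseteq Z \subseteq X_t$.

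Fields and conventions may be chosen by any rule that depends only on the draws made so far and on independent randomization.
\end{defin}

In particular, any subgame-perfect equilibrium may be adopted, even one chosen for its fragility. The choice of field may depend on past play. We assume throughout that these rules and the quantities below are measurable.

Let $R_m$ be the number of revolutions up to date $m$. Let $Y_m$ consist of the first $4m$ ideas of every field, and put $N_m := |G(Y_m)|$.

\subsection{Observed Actions}

\begin{theo}\label{main} There is a constant $C$, depending only on $n$, $d$, $J$, and $\varepsilon$, such that for every universe with observed actions, every endless discovery process, and every $m \geq 2$,
$$\E[R_m] \leq C \, \E\big[(\log (m N_m))^{7nd}\big].$$
\end{theo}

Say that growth is \emph{moderate} if every moment of $\log N_m$ is, for large $m$, bounded by a power of $\log m$. This holds if $|G(X)|$ is polynomial in $|X|$, or more generally if $\log|G(X)|$ is polynomial in $\log |X|$.

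\begin{cor}\label{calm} With observed actions and moderate growth, there is a $\kappa$ such that almost surely $R_m \leq (\log m)^{\kappa}$ for all large $m$. Hence for every $\gamma < 1$, the share of dates up to $m$ at which the convention has already outlasted $m^{\gamma}$ draws tends to one almost surely.
\end{cor}

The proof has three parts. First, we show that whether a deviation can be deterred is decided, up to a small error, by a Boolean circuit of bounded depth whose inputs record which ideas are known. Second, we show that a convention can be repaired unless deterrence fails at a history met with non-negligible probability. Third, we apply H{\aa}stad's switching lemma. Within a long window of dates, it allows us to determine the value of each gate by checking only a few of the ideas that are about to arrive. This holds for all gates at once, which is why the selection of equilibria does not matter.

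\subsection{The Role of the Horizon}

For a fixed number of players, the exponent in Theorem~\ref{main} is optimal up to a constant factor.

\begin{prop}\label{horizon} Let $\varepsilon < \frac14$, and let $d \geq 4$ be even. There is a two-player constant-sum universe with observed actions, horizon $d$, and a single field, in which $\E[(\log N_m)^r] = O((\log m)^r)$ for every $r$, and
$$\E[R_m] \geq c \, (\log m)^{d/2}$$
for some $c>0$, all large $m$, and every selection of conventions.
\end{prop}

\subsection{Private Information\label{private_section}}

Now allow general information sets with perfect recall. Actions and their prerequisites are the same at all histories in an information set. Discoveries remain public, so both players know $G(X)$.

\begin{theo}\label{private} For every $\delta \in (0,1)$ there is a two-player win-lose universe with perfect recall and horizon $7$, in which each player moves three times, with the following properties.
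\begin{itemize}
\item[(i)] There is a single field. Its draws are independent and almost surely distinct, and growth is moderate.
\item[(ii)] For every finite $X$, the value of $G(X)$ is at least $1-\delta$ if $|X|$ is odd, and at most $\delta$ if $|X|$ is even.
\end{itemize}
Consequently, almost surely, at every date $t$, any $\varepsilon$-Nash equilibria of $G(X_{t-1})$ and $G(X_t)$ induce distributions over plays whose total variation distance is at least $1-2\delta-2\varepsilon$.
\end{theo}

No selection of equilibria helps here, since the value itself oscillates. Nor does it help to pass to correlated equilibrium, or to self-confirming equilibrium with known probabilities for nature. Under these concepts each player still obtains at least her security level.

In the construction, Ann claims that the number of ideas is odd and backs the claim with values of a polynomial that encodes them. If the claim is false, there are two possibilities. Either her errors leak a secret that nature told only to her, or they are regular enough that Bob can predict part of an answer he has not seen. Against a truthful Ann, Bob can do neither.

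\section{Discussion\label{discussion}}

\subsection{Asymmetric Awareness\label{asym}}

Until the next revolution, a convention survives in every game between the old one and the current one. It therefore does not matter who has heard of which recent idea.

\begin{rem}\label{views} Let the convention $\sigma$ adopted at date $s$ still prevail at date $t$. Suppose that player $i$ is aware of an arbitrary set $Z_i$ with $X_s \subseteq Z_i \subseteq X_t$, plays her part of a repair of $\sigma$ in $G(Z_i)$, and uses that repair as her conjecture. Then with probability at least $1-n\varepsilon$, play uses only actions of $G(X_s)$, and so reveals no new action to anybody. Each player's forecast of play is within $(n+1)\varepsilon$ of the truth in total variation. If $\sigma$ induces a single play, both statements hold without error.
\end{rem}

Constant awareness, rationality, and confirmed beliefs are the three conditions in Schipper's (2021) definition of self-confirming equilibrium. They hold here approximately, although search continues.

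There is one important qualification. Player $i$'s conjecture may have her opponents answer a deviation with ideas from $Z_i$. This is appropriate if breaking a convention leads to disclosure, or if a deviator does not count on her ideas being secret. It is no restriction when $d = 1$. In dynamic games, however, some such assumption is needed. Suppose that in Example 2 Ann alone finds a new idea and knows that Bob is unaware of it. She then names the gap that contains it and wins, revealing the idea. Every such discovery interrupts the convention. Secret ideas can thus be as disruptive as the secret moves of Theorem~\ref{private}.

\subsection{Learning and the Limits of the Bound}

To interpret equilibrium as the result of learning, one needs the environment to be stable while learning takes place. Corollary~\ref{calm} derives this stability. Suppose that after a revolution at date $s$ the players need up to $s^{\gamma}$ further dates, with $\gamma < 1$, to learn an $\eta$-perfect profile of $G(X_s)$, and that they set newer ideas aside in the meantime. Then they spend a vanishing share of their time learning, even though more and more discoveries arrive during each episode.

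Theorem~\ref{main} is asymptotic, and its constant is large. Some positive tolerance is necessary: in hide-and-seek with one hiding place per idea, every discovery offers the hider a small gain. Some randomness in the order of discovery is necessary too, by Example 1. We do not know the right bound if players can tilt the distribution of the next idea in an arbitrary history-dependent way, subject only to a bounded density.

\subsection{Related Literature}

Dynamic games with unawareness were developed by Heifetz, Meier, and Schipper (2013) and Halpern and R\^ego (2014), among others. Discovery processes are due to Schipper (2021). Tada (2022) studies a myopic version in simultaneous-move games. These two papers analyze where discovery ends and allow general asymmetric awareness. We restrict asymmetries and analyze play while discovery goes on.

In computer science, double oracle algorithms enlarge a game by adding best responses. Assos et al.\ (2023) bound their duration in zero-sum games under combinatorial restrictions on payoffs, and Zhang and Sandholm (2024) prove exponential lower bounds. Randomness of discovery lets us dispense with restrictions on payoffs. Daskalakis et al.\ (2023) study normal-form equilibria that are immune to diffuse deviations. Fele and Margellos (2019) use sample compression to bound the probability that a newly sampled payoff scenario upsets a Nash equilibrium. The case $d=1$ of Theorem~\ref{main} is close in spirit to such arguments, but Example 2 shows that equilibrium strategies of dynamic games need not be robust to a new draw. Larsson and Babichenko (2019) study the fragility of deep random game trees under adversarial changes of payoffs. Schwarz et al.\ (2026) compute equilibria when the availability of actions is redrawn in each play. We are not aware of an earlier general bound on how often random discoveries upset equilibrium play in dynamic games.

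Our proofs borrow several tools. The correspondence between alternating quantifiers and circuits goes back to Furst, Saxe, and Sipser (1984). That shallow circuits are insensitive to random changes of their inputs follows from H{\aa}stad (1986), as shown by Linial, Mansour, and Nisan (1993) and Boppana (1997). We sample mixed actions as in Alth\"ofer (1994) and Lipton, Markakis, and Mehta (2003), treat chance with the shifts of Lautemann (1983), and use worst punishments as in Abreu (1988). Proposition~\ref{horizon} adapts the textbook divide-and-conquer circuit for parity.

The closest precursor of Theorem~\ref{private} is Feige and Kilian (1997), who show that private communication lets short zero-sum games simulate long ones. Their referee evaluates an algebraic encoding of the whole input. Our referee cannot do so. Payoffs do not depend on $X$, and a claim about $X$ can be checked only by having a player exhibit an idea. To get around this, we use random weights as in the isolation arguments of Mulmuley, Vazirani, and Vazirani (1987) and Klivans and Spielman (2001), applied here to answers that need not come from any single polynomial. Testing a claim at a hidden point of a curve is a standard device; our use of it is closest to that of Raz (2009).

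\appendix

\section{Proofs}

\subsection*{Proof of Theorem~\ref{main}}

Constants in $O(\cdot)$ depend only on $n$, $d$, $J$, and $\varepsilon$. A \emph{circuit} is an acyclic network of AND and OR gates, each with any number of possibly negated inputs. Its \emph{size} is the number of gates, and its \emph{depth} is the length of the longest chain of gates. We identify sets with their indicator vectors. Put $\theta := \eta^{2d}/(2d)$.

\begin{lem}\label{circuit} Let $Y$ be a finite set of ideas and $N = |G(Y)|$. There is a circuit with inputs indexed by $Y$, of depth at most $3d+1$ and size $\exp(O(\log^n N))$, with the following property. For every $X \subseteq Y$ and every $\eta$-perfect profile $\sigma$ of $G(X)$, there is a random gate $g$ such that
$$\Pr[g(X) \neq g(Z)] \geq \theta$$
whenever $X \subseteq Z \subseteq Y$ and $\sigma$ does not survive in $G(Z)$. The distribution of $g$ does not depend on $Z$.
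\end{lem}

\noindent \textit{Proof.} Let $V := \{0, \eta, 2\eta, \ldots, 1\}^n$. Write $\lfloor v \rfloor$ for coordinatewise rounding down to $V$, and $\|\cdot\|$ for the maximum norm. Put $L := N/\eta$ and $K := \lceil n\eta^{-2} \ln(8nL) \rceil = O(\log N)$. Functions of action profiles are extended to mixed actions by taking expectations.

A profile $\alpha$ of mixed actions is \emph{$K$-uniform} if each $\alpha_i$ is the empirical distribution of $K$ actions. It is \emph{sampled from} $\sigma(h)$ if all these actions are drawn independently from the respective $\sigma_i(h)$. For any $[0,1]$-valued function $f$ of action profiles, $f(\alpha)$ then has mean $f(\sigma(h))$, and each of the $nK$ draws affects it by at most $1/K$. The bounded differences inequality (McDiarmid, 1989) gives
\begin{equation}\label{sample}
\Pr\big[|f(\alpha) - f(\sigma(h))| > \eta\big] \leq 2e^{-2\eta^2K/n} \leq \frac{1}{32n^2L^2}.
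\end{equation}
The same bound holds for the average of $K$ independent $[0,1]$-valued variables.
\medskip

\noindent \textit{Step 1: Approximate payoff sets.} For a history $h$ of $G(Y)$ and $X \subseteq Y$, let $G(X,h)$ be the game that starts at $h$ and uses only actions available under $X$. The history $h$ itself need not belong to $G(X)$. We define $W_X(h) \subseteq V$ by backward recursion. At a terminal history, $W_X(h) := \{\lfloor u(h) \rfloor\}$.

At a decision history, put $\underline{w}^X_i(h,a) := \min\{w_i : w \in W_X(ha)\}$, with $\min\emptyset := 1$. For $K$-uniform $\alpha$ and $v \in V$, let $D_X(h,\alpha,v)$ be the deterrence condition
$$\underline{w}^X_i(h, a_i, \alpha_{-i}) \leq v_i + 3\eta \quad \mbox{for all $i$ and all $a_i$ available under $X$.}$$
Let $v \in W_X(h)$ if there are a $K$-uniform $\alpha$ whose actions are available under $X$, and vectors $w(a) \in W_X(ha)$ for $a$ in its support, such that
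\begin{itemize}
\item[(a)] $\|w(\alpha) - v\| \leq 3\eta$;
\item[(b)] $w_i(a_i,\alpha_{-i}) \leq v_i + 3\eta$ for all $i$ and all $a_i$ in the support of $\alpha_i$;
\item[(c)] $D_X(h,\alpha,v)$ holds.
\end{itemize}

At a chance history with probabilities $\pi_a$, round these to probabilities $\pi'_a$ that are multiples of $1/L$, with $\sum_a |\pi_a - \pi'_a| \leq N/L = \eta$. Fix a map $\phi$ from $\mathbb{Z}_L$ to nature's moves that sends the uniform distribution to $\pi'$. Call $a$ \emph{heavy} if $\pi'_a > \eta^2/n$. Let $v \in W_X(h)$ if there are vectors $w(a) \in W_X(ha)$ for the heavy moves, and shifts $s_1,\ldots,s_K \in \mathbb{Z}_L$, such that
\begin{itemize}
\item[(d)] for every $r \in \mathbb{Z}_L$ there are vectors $w^{r,j} \in W_X(h\phi(r+s_j))$, $j = 1, \ldots, K$, whose average is within $3\eta$ of $v$, and with $w^{r,j} = w(a)$ whenever $a = \phi(r+s_j)$ is heavy.
\end{itemize}

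\noindent \textit{Step 2: Equilibrium payoffs belong to these sets.} Let $\sigma$ be $\eta$-perfect in $G(X,h)$, with continuation payoffs $v(\cdot)$. We show by backward induction that $\lfloor v(h) \rfloor \in W_X(h)$. This is clear at terminal histories. Elsewhere, use the vectors $w(a) = \lfloor v(ha) \rfloor$.

At a decision history, sample $\alpha$ from $\sigma(h)$. Apply (\ref{sample}) to each player's continuation payoff, and to her continuation payoff from each available action. These are at most $2nL$ quantities, so with probability at least $\frac34$ none of them moves by more than $\eta$. In that event (a) holds. Moreover, no action yields $i$ more than $v_i(h) + 2\eta \leq \lfloor v(h) \rfloor_i + 3\eta$ against $\alpha_{-i}$, which gives (b) and (c). For later use we record that
\begin{equation}\label{true}
\Pr\big[D_X(h,\alpha,\lfloor v(h) \rfloor) \mbox{ holds}\big] \geq \tfrac34.
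\end{equation}

At a chance history, draw the shifts independently and uniformly. Apply the same bound to the $nL$ pairs of a player and an $r$. With positive probability, the average of $v(h\phi(r+s_j))$ over $j$ is within $\eta$ of $\sum_a \pi'_a v(ha)$ for every $r$. Passing from $\pi'$ to $\pi$ costs at most $\eta$, and so does rounding. Hence (d) holds.

Since finite games have subgame-perfect equilibria, it follows that every $W_X(h)$ is nonempty.
\medskip

\noindent \textit{Step 3: Their elements can be implemented.} Suppose that $k$ stages remain at $h$, and let $v \in W_X(h)$. We claim that $G(X,h)$ has a profile whose payoff is within $e_k := (5k+1)\eta$ of $v$, and in which no one-stage deviation at any history gains more than $10d\eta$. We say that it \emph{implements} $v$. The claim is clear for $k=0$.

At a decision history, play $\alpha$. After a profile $a$ in its support, implement $w(a)$. If exactly one player $i$ has left her support, implement an element of $W_X(ha)$ that is worst for $i$. Otherwise implement any element. By (a), the payoff is within $3\eta + e_{k-1}$ of $v$. By (b) and (c), no action yields $i$ more than $v_i + 3\eta + e_{k-1}$. The gain from deviating at $h$ is thus at most $2(3\eta + e_{k-1}) \leq 10d\eta$.

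At a chance history, draw $(r,j)$ uniformly. Then $\phi(r+s_j)$ has distribution $\pi'$, and the mean of $w^{r,j}$ is within $3\eta$ of $v$. Independently for each $a$ with $\pi'_a > 0$, draw $\tilde w(a) \in W_X(ha)$ from the conditional distribution of $w^{r,j}$ given $\phi(r+s_j) = a$. The sum $\sum_a \pi'_a \tilde w(a)$ has the same mean as $w^{r,j}$. Since $\tilde w(a)$ is deterministic for heavy $a$, the variances of the $n$ coordinates of this sum add up to at most
$$n \sum_{a \text{ not heavy}} (\pi'_a)^2 \leq \eta^2.$$
So some realization of the sum is within $4\eta$ of $v$. Implement the corresponding vectors $\tilde w(a)$, and arbitrary elements of $W_X(ha)$ where $\pi'_a = 0$. The resulting payoff is within $5\eta + e_{k-1} = e_k$ of $v$.
\medskip

\noindent \textit{Step 4: The circuit.} We build a circuit with input $X$ that has a gate for each statement $v \in W_X(h)$ and each statement $D_X(h,\alpha,v)$. The availability of an action is a single AND gate. Recall that any Boolean function of $b$ bits is an AND of at most $2^b$ ORs of these bits and their negations.

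Condition (c) is a conjunction over pairs $(i,a_i)$. Each conjunct depends on one availability gate and on at most $K^{n-1}|V|$ membership gates of the next stage. Condition (d) is a conjunction over $r$, and each conjunct depends on at most $K|V|$ membership gates of the next stage. So both conditions are ANDs of ORs of earlier gates. Conditions (a) and (b) do not depend on $X$. The remaining requirements on $\alpha$ and $w$ are conjunctions of earlier gates.

The statement $v \in W_X(h)$ is the OR of these conditions over all choices of $\alpha$ and $w$, or of the shifts and $w$. There are at most $N^{nK}|V|^{K^n}$ choices at a decision history and at most $L^K|V|^{n/\eta^2}$ at a chance history. Each stage therefore adds at most three layers. As $n \geq 2$, the total size is $\exp(O(\log^n N))$.
\medskip

\noindent \textit{Step 5: Repair.} Fix $X \subseteq Z \subseteq Y$ and an $\eta$-perfect profile $\sigma$ of $G(X)$, with continuation payoffs $v(\cdot)$. Call a decision history $h$ of $G(X)$ \emph{exposed} if some player $i$ has an action $a_i$ available under $Z$ with
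\begin{equation}\label{exposed}
\underline{w}^Z_i(h,a_i,\sigma_{-i}(h)) > v_i(h) + 4\eta.
\end{equation}
Classify the histories of $G(X)$ backward. Terminal histories are \emph{good}. A non-terminal history $h$ is \emph{bad} if it is exposed, or if $\sigma(h)$ leads to a bad history with probability greater than $\eta^2$. Otherwise it is good.

Put $\lambda := (n+1)\eta$. For each good $h$ with $k$ stages remaining, we construct a profile $\sigma^h$ of $G(Z,h)$ such that
\begin{itemize}
\item its payoff is within $k\lambda$ of $v(h)$;
\item it agrees with $\sigma$ along the play from $h$ with $\sigma$-probability at least $1-k\lambda$;
\item no one-stage deviation at any history gains more than $7nd\eta$.
\end{itemize}
The case $k = 0$ is trivial. At a good chance history, continue with $\sigma^{ha}$ if $ha$ is good, and with a subgame-perfect equilibrium otherwise. The three properties follow by induction.

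At a good decision history, call an action $a_i$ \emph{suspect} if it is not available under $X$, or if $(a_i, \sigma_{-i}(h))$ leads to a bad history with probability greater than $\eta$. By Markov's inequality, $\sigma_i(h)$ puts probability at most $\eta$ on suspect actions. Play $\sigma(h)$, and after the profile $a$ continue as follows.
\begin{enumerate}
\item If no component of $a$ is suspect and $ha$ is good, continue with $\sigma^{ha}$.
\item If $a_i$ is the only suspect component, implement an element of $W_Z(ha)$ that is worst for $i$.
\item Otherwise continue with a subgame-perfect equilibrium of $G(Z,ha)$.
\end{enumerate}
Under $\sigma(h)$, case 1 has probability at least $1 - n\eta - \eta^2 \geq 1-\lambda$. This gives the first two properties.

Suppose that $i$ deviates at $h$ to an action that is not suspect. Then case 1 has probability at least $1-n\eta$. Since $\sigma$ is $\eta$-perfect, she obtains at most
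$$v_i(h) + \eta + (k-1)\lambda + n\eta = v_i(h) + k\lambda.$$
Suppose instead that she deviates to a suspect action. Then case 2 applies to her with probability at least $1-n\eta$. Since $h$ is not exposed and $e_{k-1} \leq 5d\eta$, she obtains at most $v_i(h) + (4+5d+n)\eta$. Her payoff without deviating is at least $v_i(h) - d\lambda$. In both cases her gain is at most $7nd\eta$. At later histories the bound holds by induction or by Step 3, because $10d \leq 7nd$.

If the root is good, we obtain a profile of $G(Z)$ in which any deviation, over all $d$ stages, gains at most $7nd^2\eta \leq \varepsilon$. As $d\lambda \leq \varepsilon$, this profile is a repair of $\sigma$.
\medskip

\noindent \textit{Step 6: The random gate.} Draw a play from $\sigma$, and choose one of its $d$ non-terminal histories $h$ uniformly. If $h$ is a decision history, sample $\alpha$ from $\sigma(h)$ and let $g$ be the gate for the deterrence condition of $(h,\alpha,\lfloor v(h) \rfloor)$. Otherwise let $g$ be any fixed gate. This distribution does not depend on $Z$.

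Suppose that $\sigma$ does not survive in $G(Z)$. Then the root is bad. By induction, play from a bad history with $k$ stages remaining meets an exposed history with probability at least $\eta^{2k}$. So the chosen $h$ is exposed with probability at least $\eta^{2d}/d$. Given an exposed $h$, we have $g(X) = 1$ with probability at least $\frac34$ by (\ref{true}), and $g(Z) = 0$ with probability at least $\frac34$ by (\ref{sample}) and (\ref{exposed}). Thus $\Pr[g(X) \neq g(Z)] \geq \theta$. \hfill $\Box$
\bigskip

A \emph{$p$-random restriction} independently leaves each input free with probability $p$, and otherwise fixes it to $0$ or $1$ with equal probability. A function has a \emph{decision tree of depth $\tau$} if it can be evaluated by adaptively querying at most $\tau$ inputs. We use the switching lemma of H{\aa}stad (1986) in the following form (O'Donnell, 2014, Section 4.4). If $f$ is an OR of ANDs, or an AND of ORs, of at most $w$ literals each, then after a $p$-random restriction $f$ fails to have a decision tree of depth $\tau$ with probability at most $(5pw)^{\tau}$. The next lemma is a standard consequence.

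\begin{lem}\label{switch} Consider a circuit of size $S$ and depth at most $\Delta$. Let $\tau \geq 1$ be an integer and $p = (10\tau)^{-\Delta}$. After a $p$-random restriction, with probability at least $1 - S2^{-\tau}$ every gate has a decision tree of depth $\tau$.
\end{lem}

\noindent \textit{Proof.} Apply $\Delta$ successive $\frac{1}{10\tau}$-random restrictions, one for each layer. Suppose that all inputs of a gate have decision trees of depth $\tau$. Then the gate is an OR of ANDs, or an AND of ORs, of at most $\tau$ literals each. The next restriction gives it a decision tree of depth $\tau$, except with probability $2^{-\tau}$. Further restrictions preserve this. Sum over the gates. \hfill $\Box$
\bigskip

We now count revolutions. Fix $m$ and condition on the multiset of the first $4m$ ideas in each field. This fixes $Y = Y_m$ and $N = N_m$. Regard these $4mJ$ draws as distinct \emph{tokens}, each carrying an idea. By exchangeability, the tokens of each field come in uniformly random order, independently across fields.

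An idea is known if one of its tokens has been drawn. Adding a layer of OR gates to the circuit of Lemma~\ref{circuit} thus gives a circuit whose inputs are tokens. Let $S$ be its size, and put
$$\Delta := 3d+2, \qquad \tau := \lceil \log_2(mS(2m+1)^{3J}) \rceil = O(\log^n(mN)), \qquad p := (10\tau)^{-\Delta}.$$

\noindent \textit{Boxes.} Partition the nonnegative integers, starting from $0$, into consecutive \emph{blocks} $\{a, \ldots, a+b\}$ with $b = \lfloor pa \rfloor$. We consider only the blocks with $a \leq m$. Each block starts above $1+p$ times the start of the previous one, so their number is $\Lambda \leq 2 + 2p^{-1}\ln m$.

A \emph{box} specifies one block for each field. The process is in the box if, for each field, the number of tokens drawn from it lies in its block. Associate with each box the following restriction. In a field with block $\{a,\ldots,a+b\}$, fix the first $a$ tokens to $1$, leave the next $2b$ free, and fix all others to $0$. While the process is in the box, the set of drawn tokens is consistent with this restriction. The restriction does not reveal the order of the free tokens. Call the box \emph{simple} if, under its restriction, every gate has a decision tree of depth $\tau$.

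We claim that a given box fails to be simple with probability at most $(2m+1)^{2J}S2^{-\tau}$. In each field, condition on the unordered set of the first $2a+2b \leq 4m$ tokens, and fix the later tokens to $0$. A $p$-random restriction of the former can be generated as follows. Independently of their order, draw the numbers $k_1$ and $k_0$ of ones and zeros from the appropriate multinomial distribution. Then fix the first $k_1$ of them to $1$ and the last $k_0$ to $0$.

We have $\E[k_0+k_1] = (1-p)(2a+2b) \leq 2a$. By Markov's inequality, $k_0+k_1 \leq 2a$ with probability at least $1/(2a+1)$. Given any such sum, we have $|k_0-k_1| \leq 1$ with probability at least $1/(2a+1)$. Hence with probability at least $(2m+1)^{-2J}$, independently of the orders, $k_0, k_1 \leq a$ in every field. In that event the restriction of the box extends the random one. If in addition the box is not simple, the conclusion of Lemma~\ref{switch} fails. This proves the claim.

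There are at most $(m+1)^J$ boxes. So all of them are simple except with probability at most $1/m$. The exceptional event contributes at most $1$ to $\E[R_m]$.
\medskip

\noindent \textit{Charges.} For each simple box, fix decision trees for all gates, depending only on its restriction. Suppose that a convention is adopted at date $s$ in a simple box. Define the \emph{weight} of a free token as the probability that it is queried by the decision tree of the convention's random gate, on the input given by the tokens drawn by date $s$. The weights sum to at most $\tau$. Charge the convention the weight of each later token, up to and including the one that overthrows it, as long as the process stays in the box.

Suppose that the convention is overthrown at a date $t$ at which the process is still in the box. Then it fails to survive in some $G(Z)$ with $X_s \subseteq Z \subseteq X_t$. The set $Z$ is obtained by adding some of the tokens drawn at dates $s+1,\ldots,t$. With probability at least $\theta$, this changes the value of the random gate. That can happen only if its decision tree queries an added token on the input of date $s$. So the convention has been charged at least $\theta$.

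Next we bound the expected total charge. Fix a box and a date $t$. Condition on the independent randomization, on the tokens drawn before $t$, and on the restriction of the box. These determine the chosen field, whether the draw at $t$ is subject to a charge in this box, and the weights. If it is subject to a charge, and the chosen field has block $\{a,\ldots,a+b\}$, then at least $b+1$ free tokens of that field are still undrawn. Each is equally likely to come next. The expected charge is therefore at most $\tau/(b+1)$. For each field and each block, at most $b$ draws stay within that block. Summing over boxes and dates, the expected total charge is at most $J\Lambda\tau$.

Finally, the process changes its box at most $J\Lambda$ times. So at most $J\Lambda$ conventions are adopted in one box and overthrown in another. Conditional on the multisets, we conclude that
$$\E[R_m] \leq 1 + J\Lambda + J\Lambda\tau/\theta = O(\tau^{3d+3}\log m) = O\big((\log(mN))^{n(3d+3)+1}\big).$$
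Since $n(3d+3)+1 \leq 7nd$, taking expectations proves the theorem. \hfill $\Box$

\subsection*{Proof of Corollary~\ref{calm}}

By Theorem~\ref{main}, $\E[R_{2^k}] = O(k^r)$ for some $r$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $R_{2^k} \leq k^{r+2}$ for all large $k$. Since $R_m$ is nondecreasing, the first claim follows. The number of dates up to $m$ at which the convention is younger than $m^{\gamma}$ is at most $(R_m+1)(m^{\gamma}+1) = o(m)$. \hfill $\Box$

\subsection*{Proof of Proposition~\ref{horizon}}

Write $d = 2k+2$. Ideas are independent and uniform on $(0,1)$. An idea in $[2^{-\ell}, 2^{1-\ell})$ has \emph{level} $\ell$. In the first stage, each player exhibits an idea or passes, which counts as level $0$. Let $\ell$ be the larger of the two levels. If $\ell < 2$ or $\ell^k > 2^{\ell-1}$, Bob wins.

Otherwise fix $\ell^k$ disjoint cells of length $2^{-\ell}$ in $[\frac12,1)$. Ann must defend the claim that an odd number of them contain a known idea. The following exchange is repeated $k$ times. The current group of cells is split into $\ell$ equal parts. Ann claims a parity for each part, and these must add up to her current claim modulo $2$. Bob then selects a part. At the end, the claim concerns a single cell. The player who maintains that it is occupied wins if and only if that player exhibits an idea in it.

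If Ann's first claim is true, she wins by telling the truth. If it is false, Bob wins by always selecting a false claim. The player who wins at the highest available level can enforce that level. So the value of $G(X)$ is the parity at that level. If the highest level is $\ell$, then $\log|G(X)| = O(\ell + \log(|X|+2))$. The highest level in $Y_m$ exceeds $\ell$ with probability at most $4m2^{-\ell}$. This gives the bound on the moments of $\log N_m$.

Let $\ell$ be large and $2^{\ell} < t \leq 2^{\ell+1}$, and fix a cell of level $\ell$. The probability that at date $t-1$ the highest level is $\ell$ and the cell is empty equals
$$(1 - 2\cdot 2^{-\ell})^{t-1} - (1 - 3\cdot 2^{-\ell})^{t-1},$$
which is at least an absolute constant $c_0>0$. Hence the value switches between $0$ and $1$ at date $t$ with probability at least $c_0\ell^k2^{-\ell}$. A convention that survives in a constant-sum game pays within $2\varepsilon < \frac12$ of its value, so every switch is a revolution. Summing over $t$, and over $\ell \leq \log_2 m - 1$, yields $\E[R_m] \geq c(\log m)^{k+1}$. \hfill $\Box$

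\subsection*{Proof of Theorem~\ref{private}}

Ideas are infinite sequences of fair bits. In the first stage, each player either passes or exhibits two distinct ideas, thereby proposing the first position at which they differ. The \emph{level} $\ell$ is the maximum of $2$ and the proposals, and it is publicly observed. For $u \in \{0,1\}^{\ell}$, let $x_u = 1$ if some idea in $X$ begins with $u$, and $x_u = 0$ otherwise. Either player can enforce the highest attainable level $\ell(X)$. At that level, $\sum_u x_u = |X|$.

For (ii) it therefore suffices to construct a continuation game for each $\ell$ with the following property. Ann can guarantee to win with probability $1-\delta$ if $\sum_u x_u$ is odd, and Bob can do so if it is even.
\medskip

\noindent \textit{The game.} Let $M := \lceil 16\ell^3\ln(1/\delta) \rceil$. Let $q$ be the least power of $2$ with $q - 1 \geq \ell M/\delta$. Let $F$ be the finite field with $q$ elements, $F^*$ its set of nonzero elements, and $F[T]$ the ring of polynomials in $T$ over $F$. The \emph{order} of a nonzero polynomial in $F[T]$ is the lowest exponent that appears in it. Write $y^u := \prod_c y_c^{u_c}$ and
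$$P(y) := \sum_{u \in \{0,1\}^{\ell}} x_u \, y^u.$$
Both players know $P$, but the rules will not refer to it. Note that $P(1,\ldots,1)$ is the parity of $\sum_u x_u$.

The players play $M$ copies of the following game in parallel, with independent moves of nature. Bob wins if he wins at least one copy. Players observe only their own moves and what they are explicitly told.

Nature draws $w \in \{1,\ldots,q\}^{\ell}$ and $z, z' \in (F^*)^{\ell}$ independently and uniformly, and tells them to Ann. They define points $y(0), \ldots, y(2\ell)$ in $F[T]^{\ell}$. Start from $y(0) = (1,\ldots,1)$. For $j = 1,\ldots,\ell$, step $j$ replaces coordinate $j$ by $z_jT^{w_j}$, and step $\ell+j$ replaces it by $z'_jT^{w_j}$.

Let $1 \leq j \leq 2\ell$, and let $C \subseteq \{1,\ldots,\min(j,\ell)\}$ have one or two elements. The \emph{face} $(j,C)$ is the set of points of $F[T]^{\ell}$ that agree with $y(j)$ outside $C$. Ann submits a \emph{report}. This is a function $f$ from the union of the faces to $F[T]$ with $f(y(0)) = 1$, whose restriction to each face $(j,C)$ has the form
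$$\sum_{B \subseteq C} f_B \prod_{c \in B} y_c$$
with coefficients $f_B \in F[T]$ of degree at most $\ell q$. The constant function $1$ is always a report. Nature then selects one of two tests, each with probability $\frac12$, and tells Bob which.
\medskip

\noindent \textit{Guessing test.} Nature draws a triple $(j,C,c)$ uniformly, where $(j,C)$ is a face and $c \in C$. There are at most $2\ell^3$ such triples. Bob is told the triple, $z$, $z'$, all coordinates of $w$ except $w_c$, and the coefficients of $f$ on this face. He wins the copy if he guesses $w_c$.
\medskip

\noindent \textit{Prediction test.} Bob is told $w$, $z$, and the coefficients of $f$ on the faces $(\ell,\{c\})$ for $c = 1,\ldots,\ell$. He publicly announces $u \in \{0,1\}^{\ell}$, an integer $v \in \{0,\ldots,2\ell q\}$, and a bit $b$. To announce $b = 1$, he must exhibit an idea that begins with $u$.

Nature draws $s \in F^*$ uniformly and tells Bob only the vector $\zeta$ with $\zeta_c := z'_c s^{1-2u_c}$. Let $|u|$ be the number of ones in $u$. Bob submits a Laurent polynomial $g(S)$ over $F$ with exponents between $|u|-\ell$ and $|u|$. Its coefficient of $S^{|u|}$ must \emph{differ} from
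$$b \, \zeta^u \, \mathbf{1}[\langle w,u \rangle = v].$$
Simultaneously, if $b=0$, Ann may refute him by exhibiting an idea that begins with $u$. Bob wins the copy if he is not refuted and $g(s)$ equals the coefficient of $T^v$ in $f(y(2\ell))$.
\medskip

Altogether there are seven stages, three of which belong to nature, and each player moves three times. The set $X$ enters the rules only through the ideas that players can exhibit. Since $|X| \leq 2^{\ell(X)}$, and $M$ and $q$ are polynomial in $\ell$, the quantity $\log|G(X)|$ is bounded by a polynomial in $\ell(X)$. Moreover $\Pr[\ell(Y_m) > k] \leq (4m)^22^{-k}$ for $k \geq 2$. This proves (i).

To analyze the prediction test, let $\mathrm{dist}$ denote Hamming distance, and put
$$Q(S) := \sum_{u' : \, \langle w,u' \rangle = v} x_{u'} \, \zeta^{u'} \, S^{|u| - \mathrm{dist}(u,u')}.$$
Since $\sum_c u'_c(2u_c-1) = |u| - \mathrm{dist}(u,u')$, we have $(z')^{u'} = \zeta^{u'}s^{|u| - \mathrm{dist}(u,u')}$. Thus $Q(s)$ is the coefficient of $T^v$ in $P(y(2\ell))$. The exponents of $Q$ lie between $|u|-\ell$ and $|u|$, and its coefficient of $S^{|u|}$ is $x_u\zeta^u\mathbf{1}[\langle w,u \rangle = v]$.
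\medskip

\noindent \textit{The odd case.} Let Ann report $f = P$ in every copy and refute Bob whenever she can. Consider one copy. In the guessing test, the coefficients of $P$ on the face do not involve $w_c$. So $w_c$ is independent of everything that Bob sees, and he wins with probability $1/q$.

In the prediction test, Bob can win only if $b = x_u$. Then $g \neq Q$, so $g - Q$ has at most $\ell$ roots in $F^*$. The pair $(z',s)$ is uniform and independent of everything that Bob sees or does before learning $\zeta$, and of what he learns in the other copies. Given $u$, the map $(z',s) \mapsto (\zeta,s)$ is a bijection. Hence $s$ is uniform given Bob's information when he chooses $g$, and he wins with probability at most $\ell/(q-1)$.

By the union bound, Bob wins some copy with probability at most $M\ell/(q-1) \leq \delta$.
\medskip

\noindent \textit{The even case.} In one copy, fix $w$, $z$, $z'$, and an arbitrary report $f$. Let $E := f - P$ be the error. Then $E(y(0)) = 1$. On a face $(j,C)$, write $E = \sum_{B \subseteq C} e_B\prod_{c \in B}y_c$. Whenever Bob is shown the coefficients of $f$ on a face, he can compute the $e_B$. Call $B$ a \emph{term} of the face if $e_B \neq 0$. Evaluated at $y(j)$, this term has order
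$$\mathrm{ord}(e_B) + \sum_{c \in B}w_c.$$
A \emph{tie} is a pair of distinct terms of one face that have the same order.

In the guessing test $(j,C,c)$, Bob considers the at most four pairs of terms $B, B'$ with $c \in B \setminus B'$. For each pair, exactly one integer value of $w_c$ would produce a tie, and he can compute it. He guesses uniformly among those of these values that lie in $\{1,\ldots,q\}$, and arbitrarily if there are none. If some face has a tie, then for at least one triple he is right with probability at least $\frac14$. In that case he wins the copy with probability at least $\frac12\cdot\frac{1}{2\ell^3}\cdot\frac14 = \frac{1}{16\ell^3}$.

Now suppose that no face has a tie. We show that Bob surely wins the prediction test. For $j = 1,\ldots,\ell$, the points $y(j-1)$ and $y(j)$ both lie on the face $(j,\{j\})$. If $E(y(j-1)) \neq 0$, this face has a term. Its terms have distinct orders, so they cannot cancel at $y(j)$. By induction, $E(y(\ell)) \neq 0$.

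Consider any $j \geq \ell$ with $E(y(j)) \neq 0$. Each face $(j,C)$ then has a unique term $B(j,C)$ of lowest order. Restricting $E$ from the face $(j,\{c,k\})$ to the face $(j,\{c\})$ adds up pairs of terms of distinct orders, so the lowest order is preserved. Therefore
\begin{equation}\label{faces}
B(j,\{c\}) = B(j,\{c,k\}) \cap \{c\}.
\end{equation}
Define $u(j) \in \{0,1\}^{\ell}$ by setting $u_c(j) = 1$ if and only if $B(j,\{c\}) = \{c\}$.

Suppose that $j < 2\ell$, and let $k = j+1-\ell$ be the coordinate changed by the next step. Whenever $k \in C$, the faces $(j,C)$ and $(j+1,C)$ are the same set. They have the same terms, with the same orders. Hence $E(y(j+1)) \neq 0$, and (\ref{faces}) gives $u(j+1) = u(j)$. The face $(j,\{k\})$ shows further that $E(y(j+1))$ has the same order as $E(y(j))$, and that the lowest coefficient is multiplied by $(z'_k/z_k)^{u_k(j)}$.

Let $u := u(\ell)$, and write the lowest-order monomial of $E(y(\ell))$ as $\mu z^uT^v$ with $\mu \in F^*$. By the preceding paragraph, the coefficient of $T^v$ in $E(y(2\ell))$ is
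$$\mu \, (z')^u = \mu \, \zeta^u s^{|u|}.$$
Bob can compute $u$, $v$, and $\mu$ from what he is told. (If they are undefined, there is a tie, and he may act arbitrarily.) He announces $u$, $v$, and $b = x_u$, so he cannot be refuted. He then submits
$$g(S) := Q(S) + \mu \, \zeta^u S^{|u|}.$$
This is allowed because $\mu\zeta^u \neq 0$. Its value at $s$ is the coefficient of $T^v$ in $P(y(2\ell)) + E(y(2\ell)) = f(y(2\ell))$. So he wins.

Let Bob follow this strategy in every copy. Condition on all the vectors $w,z,z'$ and on all of Ann's reports. In each copy we have found an event of probability at least $1/(16\ell^3)$ on which he wins. It depends only on the choice of test and on his own randomization in that copy, so these events are independent. He therefore loses all copies with probability at most $(1 - 1/(16\ell^3))^M \leq \delta$. This proves (ii).

Finally, Ann's probability of winning in an $\varepsilon$-Nash equilibrium is within $\varepsilon$ of the value. Since $|X_t| = t$ almost surely, this probability changes by at least $1-2\delta-2\varepsilon$ at every date. \hfill $\Box$

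\subsection*{Proof of Remark~\ref{views}}

Couple actual play with a play drawn from $\sigma$, so that they coincide until a history is reached at which some player's repair differs from $\sigma$. By the union bound, such a history is reached with probability at most $n\varepsilon$. This proves the first statement, whatever players do afterward. It also shows that actual play is within $n\varepsilon$ of play under $\sigma$ in total variation. Each forecast is within $\varepsilon$ of the latter. If $\sigma$ induces a single play, every repair agrees with $\sigma$ along it, because $\varepsilon<1$. \hfill $\Box$

\begin{thebibliography}{99}
\small

\bibitem{A88} Abreu, D. (1988). On the theory of infinitely repeated games with discounting, Econometrica 56, 383--396.

\bibitem{A94} Alth\"ofer, I. (1994). On sparse approximations to randomized strategies and convex combinations, Linear Algebra and its Applications 199, 339--355.

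\bibitem{A23} Assos, A., I. Attias, Y. Dagan, C. Daskalakis, and M. Fishelson (2023). Online learning and solving infinite games with an ERM oracle, Proceedings of COLT.

\bibitem{B97} Boppana, R. (1997). The average sensitivity of bounded-depth circuits, Information Processing Letters 63, 257--261.

\bibitem{D23} Daskalakis, C., N. Golowich, N. Haghtalab, and A. Shetty (2023). Smooth Nash equilibria: Algorithms and complexity, arXiv:2309.12226.

\bibitem{FK97} Feige, U. and J. Kilian (1997). Making games short, Proceedings of STOC.

\bibitem{FM19} Fele, F. and K. Margellos (2019). Probably approximately correct Nash equilibrium learning, arXiv:1903.10387.

\bibitem{FSS84} Furst, M., J. Saxe, and M. Sipser (1984). Parity, circuits, and the polynomial-time hierarchy, Mathematical Systems Theory 17, 13--27.

\bibitem{HR14} Halpern, J. and L. R\^ego (2014). Extensive games with possibly unaware players, Mathematical Social Sciences 70, 42--58.

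\bibitem{H86} H{\aa}stad, J. (1986). Almost optimal lower bounds for small depth circuits, Proceedings of STOC.

\bibitem{HMS13} Heifetz, A., M. Meier, and B. C. Schipper (2013). Dynamic unawareness and rationalizable behavior, Games and Economic Behavior 81, 50--68.

\bibitem{KS01} Klivans, A. and D. Spielman (2001). Randomness efficient identity testing of multivariate polynomials, Proceedings of STOC.

\bibitem{LB19} Larsson, U. and Y. Babichenko (2019). Golden games, arXiv:1909.04231.

\bibitem{L83} Lautemann, C. (1983). BPP and the polynomial hierarchy, Information Processing Letters 17, 215--217.

\bibitem{LMN93} Linial, N., Y. Mansour, and N. Nisan (1993). Constant depth circuits, Fourier transform, and learnability, Journal of the ACM 40, 607--620.

\bibitem{LMM03} Lipton, R., E. Markakis, and A. Mehta (2003). Playing large games using simple strategies, Proceedings of EC.

\bibitem{M89} McDiarmid, C. (1989). On the method of bounded differences, in: Surveys in Combinatorics, Cambridge University Press, 148--188.

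\bibitem{MVV87} Mulmuley, K., U. Vazirani, and V. Vazirani (1987). Matching is as easy as matrix inversion, Combinatorica 7, 105--113.

\bibitem{O14} O'Donnell, R. (2014). Analysis of Boolean Functions, Cambridge University Press.

\bibitem{R09} Raz, R. (2009). Quantum information and the PCP theorem, Algorithmica 55, 462--489.

\bibitem{S21} Schipper, B. C. (2021). Discovery and equilibrium in games with unawareness, Journal of Economic Theory 198, 105365.

\bibitem{S26} Schwarz, T., J. Li, R. Sim, and C. K. Ling (2026). Equilibrium computation in extensive-form games with stochastic action sets, arXiv:2606.13093.

\bibitem{S72} Shackle, G. L. S. (1972). Epistemics and Economics, Cambridge University Press.

\bibitem{T22} Tada, Y. (2022). Unawareness of actions and myopic discovery process in simultaneous-move games with unawareness, Discussion Paper 370, Institute of Economic Research, Chuo University.

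\bibitem{Z92} Zabell, S. (1992). Predicting the unpredictable, Synthese 90, 205--232.

\bibitem{ZS24} Zhang, B. H. and T. Sandholm (2024). Exponential lower bounds on the double oracle algorithm in zero-sum games, Proceedings of IJCAI.

\end{thebibliography}

\end{document}
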